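\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\nf}{^{\natural}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\exc}{ex}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\title{Finiteness of Cox Rings of Smooth Fano Complexity-One $T$-Varieties Across All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

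\begin{document}

\begin{abstract}
We show that the Cox ring of a smooth Fano complexity-one $T$-variety, of any dimension and Picard rank, is defined by at most two trinomials, of degree at most $11$ and with exponents at most $5$. All three bounds are attained. Thus, up to free variables, the grading, and one cross-ratio, only finitely many Cox rings occur in all dimensions together. In particular, the Fano divisorial polytope of a smooth variety needs at most four functions, whereas Ilten, Mishna, and Trainor conjectured the bound $2^d$ for Gorenstein varieties of dimension $d$. The finiteness extends to general arrangement varieties of any fixed complexity, but fails for arbitrary torus actions of complexity two.
\end{abstract}
\maketitle

\section{Introduction}
Smooth toric Fano varieties become more numerous as the dimension grows, but in one respect they are all alike: their Cox rings are polynomial rings, and only the grading tells them apart.

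For \emph{complexity-one $T$-varieties}, where a torus acts with orbits of codimension one, there is a second layer of data to classify: the non-integral fibers of the rational quotient map to $\PP^1$. In the language of divisorial polytopes \cite{polarized,stability}, these fibers are recorded by concave piecewise-affine functions. In the language of Cox rings \cite{HS,HH}, they are recorded by the monomials of a system of trinomial relations. We use the second language, in a form that allows higher complexity. The ground field $\KK$ is algebraically closed of characteristic zero.

\begin{defn}\label{def:arr}
Let $c\geq1$ and $n\geq c+2$, and put $\nu=n-c-1$. Take a finite set $I=B_0\sqcup B_1\sqcup\cdots\sqcup B_n$, monomials
\[
M_i=\prod_{\rho\in B_i}T_\rho^{l_\rho}\qquad (i=1,\dots,n;\ l_\rho\geq1)
\]
of degree at least two, and linear forms $\ell_1,\dots,\ell_n$ on $\KK^{c+1}$, any $c+1$ of which are independent. Substituting $M_i$ for $\ell_i$ in a basis of the linear relations among the $\ell_i$ gives polynomials $g_1,\dots,g_\nu$. A \emph{general arrangement variety of complexity $c$} is a normal projective variety with Cox ring
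\[
R=\KK[T_\rho\mid\rho\in I]/(g_1,\dots,g_\nu),
\]
where the $T_\rho$ are homogeneous and all $M_i$ have the same class. The variables in $B_0$ are \emph{free}. The \emph{type} of $R$ is the collection of exponent vectors of $M_1,\dots,M_n$.
\end{defn}
\noindent These are the non-toric varieties of the class introduced by Hausen, Hische, and Wrobel \cite{HHW}. For $c=1$ they are exactly the non-toric rational projective complexity-one $T$-varieties \cite{HS,HH}. Every smooth Fano complexity-one $T$-variety is rational, since it is rationally connected.

Ilten, Mishna, and Trainor \cite{IMT} bound $n$ for canonical Gorenstein Fano complexity-one $T$-varieties of dimensions two and three, and conjecture that $n\leq 2^d$ in dimension $d$. Their examples with $n=4(d-1)$ show that any such bound has to grow with $d$. We prove that for smooth varieties neither $n$ nor any other part of the type can grow.

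\subsection{Main results}
We begin with a finiteness theorem in which dimension and Picard rank are unrestricted.

\begin{mainthm}[Theorem \ref{thm:finite}]\label{main:finite}
For each $c$, only finitely many types occur among smooth Fano general arrangement varieties of complexity $c$. They all satisfy $n\leq 3c+3$.
\end{mainthm}

In complexity one we obtain sharp bounds. Let $p_i$ be the largest exponent in $M_i$. We always number the monomials so that $p_1\geq\cdots\geq p_n$.

\begin{mainthm}[Theorems \ref{thm:triples} and \ref{thm:degree}]\label{main:exponents}
For a non-toric smooth Fano complexity-one $T$-variety, $p_i=1$ for $i\geq4$, and $(p_1,p_2,p_3)$ is one of
\[
(1,1,1),\ (2,1,1),\ (3,1,1),\ (4,1,1),\ (5,1,1),\ (2,2,1),\ (3,2,1),\ (2,2,2).
\]
Every $M_i$ has degree at most $11$, and degree at most $5$ if $p_1=1$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:four}]\label{main:four}
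Every non-toric smooth Fano complexity-one $T$-variety satisfies $n\leq4$. Equivalently, its Cox ring has at most two relations.
\end{mainthm}

\noindent All eight triples occur, and the bounds $11$, $5$, and $4$ are attained (\S\ref{sec:sharp}). For instance, there is a smooth Fano eightfold whose Cox ring is defined by
\[
xu^2v^3w^5+yy'+zz'.
\]
Main Theorem \ref{main:finite} has no analogue for arbitrary torus actions of complexity two (Proposition \ref{prop:two}).

\subsection{Geometric interpretations of the main results}
Let $X$ be a non-toric smooth Fano complexity-one $T$-variety, and let $\pi:\widetilde X\to\PP^1$ be the normalized graph of its quotient map. The monomials $M_i$ correspond to the non-integral fibers of $\pi$, and also to the functions of a normalized Fano divisorial polytope for $X$ in the sense of \cite{IMT}. The variables of $M_i$ correspond to the components of the fiber. The exponent $l_\rho$ is the multiplicity of the component, which is also the order of its generic stabilizer \cite{HS,polarized}. Our theorems therefore have the following consequences.

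\begin{cor}
The map $\pi$ has at most four non-integral fibers. In each fiber, the multiplicities are at most $5$ and sum to at most $11$.
\end{cor}

\begin{cor}
The Fano divisorial polytope of a smooth variety is equivalent to one with at most four functions. In particular, the conjectural bound $2^d$ of \cite{IMT} holds for smooth varieties.
\end{cor}

\begin{cor}
There is a finite list of affine varieties and one-parameter families of affine varieties with the following property. The universal torsor of any smooth Fano complexity-one $T$-variety is an open subset of $V\times\mathbb{A}^k$ for some $k$ and some $V$ from the list.
\end{cor}

\noindent The parameter is the cross-ratio of the four special fibers.

Earlier classifications fix either the dimension or the Picard rank. S\"u\ss{} treats smooth Fano threefolds \cite{picture}, Liendo and S\"u\ss{} treat Picard rank one \cite[Theorem 6.5]{LS}, and Fahrner, Hausen, and Nicolussi treat Picard rank two \cite{FHN}. The last of these is the closest precedent for our results. Its list of Fano varieties covers all dimensions and contains only finitely many types, with $n\leq4$ and exponents at most two. The corresponding list for general arrangement varieties of complexity two and Picard rank two is in \cite{HHW}. The boundedness theorems of \cite{KMM,birkar} apply to one dimension at a time. Results of a different kind that hold in all dimensions have recently been obtained by Moraga for complements \cite{moraga}, and by Ghirlanda and Hausen for torus actions in Picard rank one \cite{GH}.

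Our method adapts ideas from toric geometry. The normal forms of \S\ref{sec:normal} generalize Batyrev's primitive relations \cite{batyrev}, and we compare relations of small degree much as Casagrande does in \cite{cas03}. Our use of a vertex lying in the direction of a given vector follows the special facet argument of Casagrande and {\O}bro \cite{cas06,obro}. The function $A$ below is a log discrepancy, which is also encoded by the anticanonical complex of \cite{BHHN}. For $c=1$, the inequality $\delta>0$ of Lemma \ref{lemma:n} is the familiar platonic condition \cite{LS,ABHW}.

\subsection{Outline of the article}
In \S\ref{sec:normal} we translate smoothness and the Fano property into statements about integer vectors. Main Theorem \ref{main:finite} is proved in \S\ref{sec:finite}. We then specialize to complexity one, proving Main Theorem \ref{main:exponents} in \S\ref{sec:exponents} and Main Theorem \ref{main:four} in \S\ref{sec:four}. The examples are in \S\ref{sec:sharp}.

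\section{Generalizing Primitive Relations to Normal Forms}\label{sec:normal}
Until \S\ref{sec:sharp}, $X$ is a smooth Fano general arrangement variety of complexity $c$, with the notation of Definition~\ref{def:arr}.

\subsection{Cox coordinates}
Let $D_\rho$ be the divisor of $T_\rho$, and let $\mu$ be the class of the $M_i$. The torus $H=\Spec\KK[\Cl(X)]$ acts on $\Spec R\subset\KK^I$, which is a complete intersection of codimension $\nu$. We use three standard facts \cite[\S1.6 and Proposition 3.3.3.2]{ADHL}.
\begin{enumerate}
\item[(C1)] An open subset $\widehat X\subset\Spec R$ is a principal $H$-bundle over $X$. In particular, $\widehat X$ is smooth.
\item[(C2)] Fix any ample class. A point of $\Spec R$ lies in $\widehat X$ if and only if some monomial whose class is a positive multiple of it is non-zero at that point.
\item[(C3)] $-K_X=\sum_\rho [D_\rho]-\nu\mu$.
\end{enumerate}

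We call the elements of $I$ \emph{variables} and identify them with the unit vectors of $\ZZ^I$. A subset of $I$ is identified with the sum of its elements. The sets $B_1,\dots,B_n$ are the \emph{blocks}, and $l_\rho$ is the \emph{multiplicity} of $\rho$. A variable of multiplicity one is \emph{simple}, and a block of simple variables is \emph{reduced}. A reduced block has at least two elements. For $S\subset B_i$ we write $l(S)=\sum_{\rho\in S}l_\rho$. We fix a variable $W_i\in B_i$ of multiplicity $p_i$.

For $a\in\ZZ^I$, let $|a|$ be the sum of its entries and $|a|_S$ the sum of those indexed by $S$. The \emph{heights}, \emph{minimal height}, \emph{excesses}, and \emph{cost} of $a$ are
\[
\hgt_i(a)=\sum_{\rho\in B_i}l_\rho a_\rho,\qquad m(a)=\min_i\hgt_i(a),\qquad \exc_i(a)=\hgt_i(a)-m(a),\qquad \kappa(a)=|a|-\nu m(a).
\]
Let $\Lambda\subset\ZZ^I$ be the image of $\operatorname{Hom}(\Cl(X),\ZZ)$ under the injection $r\mapsto(r(D_\rho))_\rho$. We call $a$ and $b$ \emph{equivalent}, written $a\equiv b$, if $a-b\in\Lambda$. All heights of an element $r\in\Lambda$ equal $r(\mu)$. Hence equivalent vectors have the same excesses, and by (C3)
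\[
\kappa(r)=r(-K_X),\qquad \kappa(a+r)=\kappa(a)+\kappa(r).
\]

\begin{defn}
A set $\sigma\subset I$ is a \emph{face} if $\bigcap_{\rho\in\sigma}D_\rho\neq\emptyset$. A vector $a\in\NN^I$ is \emph{normal} if its support is a face. The block $B_i$ is \emph{singular in $a$} if $l(B_i\cap\supp a)\geq2$.
\end{defn}

\begin{lemma}\label{lemma:basic}
Let $b$ be normal.
\begin{enumerate}
\item If $0\neq r\in\Lambda$ is non-negative outside a face, then $\kappa(r)>0$. In particular, if $a\in\NN^I$, $a\equiv b$, and $a\neq b$, then $\kappa(a)>\kappa(b)$.
\item At most $c+1$ blocks are singular in $b$.
\item If $m(b)=0$ then $\kappa(b)=|b|$, and otherwise $\kappa(b)\geq c+1$. Moreover, $m(b)\leq p_{c+1}\kappa(b)$ and $\exc_i(b)\leq p_i\kappa(b)$. If $B_i$ is not singular in $b$, then $\exc_i(b)\leq\kappa(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (C2), every ample class lies in the cone spanned by the $[D_\rho]$ with $\rho$ outside the face. So $r$ is non-negative on the ample cone. As this cone is open and $r\neq0$, it is positive there.

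(2) At a point of $\widehat X$ where the variables of $\supp b$ vanish, $dM_i=0$ for every singular block. Any $c+2$ of the $M_i$ satisfy a linear relation. So with $c+2$ singular blocks the $dg_j$ would be dependent at this point, contradicting (C1).

(3) By (2) there is a set $E\subset\{1,\dots,n\}$ of $\nu$ non-singular blocks. A non-singular block satisfies $|b|_{B_j}=\hgt_j(b)$, so
\[
\kappa(b)=|b|_{B_0}+\sum_{j\notin E}|b|_{B_j}+\sum_{j\in E}\exc_j(b).
\]
All terms are non-negative. The middle sum has $c+1$ terms, each at least $\hgt_j(b)/p_j$, and one of them has $j\geq c+1$. The claims follow.
\end{proof}

We use three consequences without further comment. Equivalent normal vectors are equal. Two distinct equivalent vectors in $\NN^I$ of the same cost are both non-normal. A normal vector of cost zero is $0$, and one of cost one is a single variable.

\subsection{Normal forms}
For a set $J$ of at most $c$ blocks, the \emph{page} $P_J$ consists of those $a\in\ZZ^I$ with $\exc_j(a)=0$ for all $j\notin J$. Each page is closed under addition and equivalence, and $\kappa$ is additive on it. The vectors in $P_\emptyset$, whose heights all agree, are \emph{balanced}.

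\begin{lemma}\label{lemma:nf}
Every vector $a$ lying in a page is equivalent to a unique normal vector $a\nf$.
\end{lemma}
\begin{proof}
Let $a\in P_J$. No form $\ell_i$ with $i\notin J$ is in the span of those indexed by $J$. Hence there is $z\in\KK((\epsilon))^{c+1}$ such that $\ell_i(z)$ has order $\hgt_i(a)$ for all $i$. Since units of $\KK[[\epsilon]]$ have roots, we can solve $M_i=\ell_i(z)$ with $T_\rho$ of order $a_\rho$. This gives a $\KK((\epsilon))$-point with non-zero coordinates, which lies in $\widehat X$ by (C2).

Its image in $X$ extends to a $\KK[[\epsilon]]$-point, which lifts to $\widehat X$ by (C1). The vector of orders of this lift is normal. It is equivalent to $a$ because the two points differ by an element of $H(\KK((\epsilon)))$.
\end{proof}

We call $a\nf$ the \emph{normal form} of $a$, and put $A(a)=\kappa(a\nf)$. If $a\in\NN^I$ is not normal, then $A(a)\leq\kappa(a)-1$. For $a$ and $b$ in a common page,
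\begin{equation}\label{eq:sub}
A(a+b)\leq A(a)+A(b),\quad\text{with equality only if } (a+b)\nf=a\nf+b\nf.
\end{equation}
In particular, for a variable $u$ in a common page with $a$,
\begin{equation}\label{eq:step}
u\notin\supp(a+u)\nf\quad\Longrightarrow\quad A(a+u)\leq A(a).
\end{equation}

\begin{lemma}\label{lemma:mid}
Let $a_-,a_0,a_+$ lie in a common page, with $a_-+a_+\equiv2a_0$.
\begin{enumerate}
\item $2A(a_0)\leq A(a_-)+A(a_+)$, with equality only if $a_-\nf+a_+\nf=2a_0\nf$.
\item If $A(a_\pm)\leq1$ and $a_+\not\equiv a_0$, then $a_0\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $2a_0\nf$ is normal, so (1) follows from \eqref{eq:sub}. In (2), $A(a_0)=1$ would give equality in (1), and all three normal forms would be the same variable.
\end{proof}

\subsection{Vertices}
A \emph{vertex} is a maximal member of the family of supports of balanced normal vectors. A vertex is either contained in $B_0$, or meets every block. In the second case we call it \emph{elliptic}.

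\begin{lemma}\label{lemma:limit}
Let $s$ and $g$ be balanced, with $s$ normal. Then $(Ns+g)\nf\geq s$ for $N\gg0$. Consequently, given a vertex $\sigma$, every balanced vector is equivalent to a unique vector supported on $\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq:sub}, the integers $A(Ns+g)-N\kappa(s)$ are non-increasing in $N$ and at least $-A(-g)$. Once they are constant, $((N+1)s+g)\nf=(Ns+g)\nf+s$. For the second claim, take $s$ with support $\sigma$. By maximality, $(Ns+g)\nf-Ns$ is supported on $\sigma$. Uniqueness follows from Lemma \ref{lemma:basic}(1) applied to $\pm r$.
\end{proof}

\begin{lemma}\label{lemma:vertex}
Let $\sigma$ be a vertex, and let $a\in\NN^I$ be balanced with $\supp a\nf\subset\sigma$.
\begin{enumerate}
\item If $\sigma$ is elliptic, there is a linear form $e=e_\sigma:\ZZ^I\to\ZZ$, zero on the variables of $\sigma$ and positive on all others, such that $\kappa-e$ is constant on equivalence classes. In particular, $\kappa(a)-A(a)=e(a)$.
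\item Suppose $\sigma\subset B_0$ and $a\geq q\sum_{j\in J}(x_j+x_j')$, where $x_j\neq x_j'$ are simple variables of $B_j$. Then $\kappa(a)-A(a)\geq q|J|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any face containing $\sigma$ is the support of a balanced vector, so $\sigma$ is a maximal face. It is therefore the exact set of vanishing coordinates of a point of $\widehat X$. Since $H$ acts freely, the $[D_\rho]$ with $\rho\notin\sigma$ generate $\Cl(X)$.

For $\rho\notin\sigma$, a positive multiple of $\rho$ becomes balanced after adding a vector supported on $\sigma$. By Lemma \ref{lemma:limit}, some $r\in\Lambda$ is then positive at $\rho$ and zero at the other variables outside $\sigma$. So these classes form a basis of $\Cl(X)$. Write $-K_X=\sum_{\rho\notin\sigma}e(\rho)[D_\rho]$. Then $\kappa=e$ on $\Lambda$, and $e(\rho)>0$ because $\kappa(r)>0$.

(2) Let $s$ be the sum of the variables in $\sigma$. We have $x_j-x_j'\equiv d$ with $d$ supported on $\sigma$. For $N\gg0$, the vectors $Ns+x_j$ and $Ns+d+x_j'$ are non-negative, equivalent, and distinct, so they are not both normal. Hence $b_j=s+x_j+x_j'$ is not normal, and $r_j=b_j-b_j\nf$ has cost at least one. The element $a-a\nf-q\sum_J r_j$ of $\Lambda$ is non-negative outside $\sigma$, so its cost is non-negative.
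\end{proof}

\section{Finiteness in Fixed Complexity}\label{sec:finite}
\subsection{Overview}
We first bound $n$. We then fix a vector $t$ which is singular in all but a few blocks, and add variables from the remaining blocks to it. The result is not normal, so passing to its normal form lowers its cost. Adding more and more distinct variables from one block, the excess grows while $A$ stays bounded. This bounds the degrees of the monomials in terms of the exponents. Adding more and more copies of $t$ instead, the convexity of $A$ bounds the exponents.

\subsection{Preliminaries}
Put
\[
\delta=\sum_{i=1}^n\frac1{p_i}-\nu=c+1-\sum_{i=1}^n\Big(1-\frac1{p_i}\Big).
\]
In each reduced block $B_j$, choose distinct variables $x_j$ and $x_j'$.

\begin{lemma}\label{lemma:n}
We have $\delta>0$ and $n\leq3c+3$.
\end{lemma}
\begin{proof}
Let $L$ be an even common multiple of the $p_i$, and let $n'$ be the number of non-reduced blocks. The vector
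\[
a=\sum_{p_j\geq2}\frac{L}{p_j}W_j+\sum_{p_j=1}\frac L2(x_j+x_j')
\]
is balanced and singular in every block, so $L\delta=\kappa(a)>A(a)\geq0$. Choose a vertex containing $\supp a\nf$. It contains at most $c+1$ of the pairs $\{x_j,x_j'\}$. Either part of Lemma \ref{lemma:vertex} therefore gives
\[
\frac L2(n-n'-c-1)\leq L\delta\leq L\Big(c+1-\frac{n'}2\Big).\qedhere
\]
\end{proof}

\begin{defn}
Let $J$ be a non-empty set of at most $c$ blocks, and let $L\geq2$ be divisible by $p_j$ for all $j\notin J$. The \emph{test vector} for $J$ of height $L$ is $t=\sum_{j\notin J}t_j$, where
\[
t_j=\frac L{p_j}W_j\ \text{ if } p_j\geq2,\qquad t_j=(L-1)x_j+x_j'\ \text{ if }p_j=1.
\]
We put $\tau=|t|-\nu L=L\delta-\sum_{i\in J}L/p_i$.
\end{defn}
\noindent Every block outside $J$ is singular in $t$ and has height $L$.

\begin{lemma}\label{lemma:cheap}
If $d$ is normal and equivalent to a test vector $t$, then $d=t$.
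\end{lemma}
\begin{proof}
Let $\eta$ be the common height of $d-t$. Looking at a block in $J$ shows that $\eta\geq0$. Since $|d|\geq\sum_j\hgt_j(d)/p_j=|t|+\eta\sum_j1/p_j$, we obtain $\kappa(d-t)\geq\eta\delta\geq0$. Now apply Lemma \ref{lemma:basic}(1).
\end{proof}

\begin{prop}\label{prop:degree}
Let $t$ be a test vector for $\{i\}$ of height $L$. Let $S\subset B_i$ satisfy $l(S)\geq L$, and let $k\geq1$ be such that $l(S')\geq L$ for every $k$-element subset $S'\subset S$. Then
\[
A(t+S)\leq\tau+k-1.
\]
In particular, $\deg M_i\leq L+p_i(\tau+L-1)$.
\end{prop}
\begin{proof}
The vector $t+S$ lies in $P_{\{i\}}$ and has cost $\tau+|S|$. It is singular in every block, so it is not normal. This proves the inequality when $|S|\leq k$.

Let $|S|>k$. If $(t+S)\nf\geq S$, then $(t+S)\nf-S=t$ by Lemma \ref{lemma:cheap}, and $t+S$ would be normal. So some $u\in S$ is missing from $(t+S)\nf$. By \eqref{eq:step}, $A(t+S)\leq A(t+S-u)$, and we conclude by induction on $|S|$.

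For the last claim, note that $\tau>-L$, so we may assume $\deg M_i\geq L$. Take $S=B_i$ and $k=L$. The excess of $t+S$ is $\deg M_i-L$, and Lemma \ref{lemma:basic}(3) applies to its normal form.
\end{proof}

\subsection{Main Result}
\begin{thm}\label{thm:finite}
The numbers $n$ and $\deg M_1,\dots,\deg M_n$ are bounded in terms of $c$ alone.
\end{thm}
\begin{proof}
Here ``bounded'' always means bounded in terms of $c$. By Lemma \ref{lemma:n} and Proposition \ref{prop:degree}, it suffices to bound each $p_k$. We use descending induction on $k$. For $k\geq c+2$, the inequality $\delta>0$ gives $p_k<c+2$.

In the remaining cases we consider an arithmetic progression $a_j$ in a page. By Lemma \ref{lemma:mid}(1), the function $j\mapsto A(a_j)$ is convex. Call a maximal interval on which it is affine a \emph{stretch}. By the same lemma, $d=a_{j+1}\nf-a_j\nf$ is constant along each stretch.

Suppose $k=c+1$. If $p_{c+2}\geq2$, then $\delta>0$ gives $p_{c+1}<2c+2$. Otherwise, put $q=p_{c+1}$. Let $f$ be a sum of one variable from each of $B_{c+2},\dots,B_n$, and obtain $f'$ by changing the variable chosen in $B_{c+2}$. For $0<j<q$, the vector
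\[
a_j=W_1+\cdots+W_{c+1}+(q-j)f+jf'\in P_{\{1,\dots,c\}}
\]
has cost $c+1$ and $c+2$ singular blocks. Hence $A(a_j)\leq c$, and $|a_j\nf|\leq c$ by Lemma \ref{lemma:basic}(3). The slopes of $A(a_j)$ lie in $[-c,c]$, so there are at most $2c+1$ stretches. Each has length at most $c$, since $d\equiv f'-f$ is non-zero. So $q$ is bounded.

Suppose $k\leq c$. By induction, there is a test vector $t$ for $J=\{1,\dots,k\}$ of bounded height $L$, and then $\tau\leq(c+1)L$. For $0\leq j\leq p_k/L$, put
\[
a_j=W_1+\cdots+W_k+jt\in P_J,
\]
which has cost $k+j\tau$. The first slope of $A(a_j)$ is at least $-k$. Every slope is at most $\tau$, because $a_{j+1}\equiv a_j\nf+t$. So the number of stretches is bounded. By Lemma \ref{lemma:basic}(3), there is a bounded $C$ with $|a_j\nf|\leq C(j+1)$ for all $j$.

Consider a stretch starting at $j_0$, with difference $d\equiv t$. If $d$ has a negative entry, the stretch has length at most $C(j_0+1)$. If this holds for every stretch, then $p_k/L$ is bounded and we are done.

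Otherwise, take the first stretch with $d\geq0$. Its starting point $j_0$ is bounded. As $d\leq a_{j_0+1}\nf$, the vector $d$ is normal, so $d=t$ by Lemma \ref{lemma:cheap}. Thus all blocks outside $J$ are singular in $a_{j_0+1}\nf$, and some block $B_i$ with $i\leq k$ is not. Lemma \ref{lemma:basic}(3) gives
\[
p_i-(j_0+1)L=\exc_i(a_{j_0+1}\nf)\leq k+(j_0+1)\tau.
\]
This bounds $p_k\leq p_i$.
\end{proof}

\section{Bounds on Exponents and Degrees}\label{sec:exponents}
From now on $c=1$. Thus a vector with three singular blocks is not normal. We write $P_i$ for $P_{\{i\}}$.

\subsection{Exponents}
\begin{lemma}\label{lemma:222}
If $p_3\geq2$, then $n=3$ and $p_1=p_2=p_3=2$.
\end{lemma}
\begin{proof}
Since $\delta>0$, we have $p_3=2$, $p_2\leq3$, and $p_j=1$ for $j\geq4$. Let $f$ be any sum of one variable from each of $B_4,\dots,B_n$. Each vector displayed below lies in a page, has cost one, and has three singular blocks. It is therefore equivalent to $0$, and in particular balanced.

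If $p_2=3$, the vector $2W_1+2W_2+3W_3+6f$ shows that $p_1=3$. But then $W_1+W_2+2W_3+3f$ is not balanced. So $p_2=2$, and $W_1+W_2+W_3+2f\equiv0$ shows that $p_1=2$. If $n\geq4$, varying $f$ would give $2x_4\equiv2x_4'$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:p2}
We have $p_2\leq2$.
\end{lemma}
\begin{proof}
Suppose $q=p_2\geq3$, so that $p_3=1$. Write $y=W_1$, $z=W_2$, $f=x_3+x_4+\cdots+x_n$, and $f'=f-x_3+x_3'$. The vectors
\[
a_j=y+z+(q-j)f+jf'\in P_1\qquad(0\leq j\leq3)
\]
have cost two, and $a_1,a_2$ are not normal. So each of $w=a_1\nf$ and $w'=a_2\nf$ is zero or a variable, and $w+x_3'\equiv w'+x_3$. They are not both zero. If one were zero, we would have $a_3\equiv2w'$ or $a_0\equiv2w$, contradicting Lemma \ref{lemma:basic}(1). So both are variables. We reach a contradiction by finding a vector in $\NN^I$ of cost at most two which is equivalent to $2w$ but different from it.

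If $p_1=q$, then $w$ and $w'$ are free. The distinct vectors $w+x_3'\equiv w'+x_3$ of $P_3$ have cost two and excess one, so they are equivalent to a variable $x''\in B_3$. Then $a_1-x_3'+x''\equiv2w$ is the required vector.

If $p_1>q$, then $w,w'\in B_1$ have multiplicity $p_1-q$. Put $k=\min(p_1-q,q)$. The distinct vectors
\[
b=w+z+(k-1)f+f'\equiv w'+z+kf
\]
lie in $P_1$ or $P_2$ and have cost two, so $A(b)\leq1$. Now $y+b+(q-k)f=a_1+w$ has cost three. Hence $y+b\nf+(q-k)f\equiv2w$ has cost at most two, and it contains $y\neq w$.
\end{proof}

Assume now that $p_3=1$. Let $t$ be the test vector for $\{1\}$ of height two, so $\tau=2/p_2$. If $p_2=1$, the cost on $P_1$ is
\begin{equation}\label{eq:cost}
\kappa(a)=|a|_{B_0\cup B_1}+m(a).
\end{equation}

\begin{lemma}\label{lemma:descent}
Let $w\in B_1$ have multiplicity $l\geq4$. Then $p_2=1$, and one of the following holds:
\begin{enumerate}
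\item $w+t$ is equivalent to a variable of $B_1$ of multiplicity $l-2$;
\item $l=4$ and $w+t\equiv2x$, where $x\in B_1$ is simple and $2x+t$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $s=(w+t)\nf$ has cost at most $\tau$ and excess $l-2\geq2$, so $s+t\in P_1$. By Lemma \ref{lemma:cheap}, $w\notin\supp s$.

If $s+t$ is normal, then $B_1$ is not singular in $s$. Lemma \ref{lemma:basic}(3) gives $2\leq l-2\leq\kappa(s)\leq\tau\leq2$. So $l=4$ and $p_2=1$, and \eqref{eq:cost} shows that $s=2x$.

If $s+t$ is not normal, then $w+(s+t)\nf$ has cost at most $\kappa(s)+\tau$. It is equivalent to the normal vector $2s$ and different from it, so $\kappa(s)<\tau$. Hence $\tau=2$ and $s$ is a variable.
\end{proof}

\begin{thm}\label{thm:triples}
We have $p_i=1$ for $i\geq4$, and $(p_1,p_2,p_3)$ is $(2,2,2)$, $(3,2,1)$, $(2,2,1)$, or $(p,1,1)$ with $p\leq5$.
\end{thm}
\begin{proof}
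By Lemmas \ref{lemma:222}--\ref{lemma:descent}, it remains to exclude a variable $w\in B_1$ of multiplicity at least six. Lemma \ref{lemma:descent} gives a variable $v\equiv w+t$, and applies again to $v$. If $v+t$ is equivalent to a variable $v'$, then $w+v'\equiv2v$ contradicts Lemma \ref{lemma:basic}(1). If $v+t\equiv2x$, then $w\equiv2(v-x)$. Since $v-x\in P_1$, this gives $w=2(v-x)\nf$, which is absurd.
\end{proof}

\subsection{Degrees}
We need a variant of Proposition \ref{prop:degree}.

\begin{lemma}\label{lemma:subset}
Let $b\in P_1$ be normal, and let $S\subset B_1$ be such that $b+u$ is non-normal for every $u\in S$. Then $A(b+S)\leq\kappa(b)$.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$. If $(b+S)\nf\geq S$, then $(b+S)\nf-S=b$, and $b+S$ would be normal. So some $u\in S$ is missing from $(b+S)\nf$. Apply \eqref{eq:step} and induction on $|S|$.
\end{proof}

\begin{thm}\label{thm:degree}
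Every $M_i$ has degree at most $11$. If $p_1=1$, every $M_i$ has degree at most $5$.
\end{thm}
\begin{proof}
Theorem \ref{thm:triples} and Proposition \ref{prop:degree} give the following bounds.
\[
\begin{array}{c|c|c|l}
\text{two largest } p_j \text{ with } j\neq i & L&\tau&\text{bound on }\deg M_i\\ \hline
(1,1)&2&2&2+3p_i\\
(p,1),\ p\geq2&p&1&p(1+p_i)\leq10\\
(2,2)&2&0&2+p_i\leq4\\
(3,2)&6&-1&6+4p_i=10
\end{array}
\]
This leaves only $M_1$ when $p_1\in\{4,5\}$ and $p_2=1$. In that situation, Proposition \ref{prop:degree} says that for $S\subset B_1$ with $l(S)\geq2$,
\begin{equation}\label{eq:three}
A(t+S)\leq3,\qquad\text{and}\qquad A(t+S)\leq2\ \text{ if $S$ has no simple variable.}
\end{equation}
Write $w=W_1$ and apply Lemma \ref{lemma:descent}.

\begin{case}
$p_1=4$ and $w+t\equiv2x$.
\end{case}
\noindent For $u\in B_1\setminus\{w,x\}$ we have $A(3x+u)=A(t+w+x+u)\leq3$, so $x+u$ is not normal. Lemma \ref{lemma:subset} with $b=x$ gives $A(B_1-w)\leq1$. Hence $\deg M_1\leq8$.

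\medskip
In the other cases $w+t\equiv v$ with $l_v=p_1-2$. Put $U=B_1\setminus\{w,v\}$, and let $Q$ consist of those $u\in U$ for which $v+u$ is normal. For $u\in Q$ we have $A(t+w+v+u)=A(2v+u)=3$, so $u$ is simple by \eqref{eq:three}. Lemma \ref{lemma:subset} gives $A(v+(U\setminus Q))\leq1$, and therefore
\begin{equation}\label{eq:rest}
l(U\setminus Q)\leq p_1-l_v=2.
\end{equation}

\begin{case}
$p_1=4$ and $w+t\equiv v$.
\end{case}
\noindent Suppose $\deg M_1\geq12$, so that $l(U)\geq6$. By \eqref{eq:rest}, $Q$ is non-empty, and $U$ consists of simple variables and at most one variable of multiplicity two. Choose $x\in Q$ and $S\subset U\setminus\{x\}$ with $l(S)=4$. For $u\in S$, \eqref{eq:three} gives $A(2v+x+u)\leq3$, so $v+x+u$ is not normal. By Lemma \ref{lemma:subset}, the normal form of $v+x+S$ has cost at most two. Its excess is seven. This contradicts \eqref{eq:cost}, because all multiplicities in $B_1$ lie in $\{1,2,4\}$.

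\begin{case}
$p_1=5$.
\end{case}
\noindent Let $s=(v+t)\nf$. Its cost is at most two, and $w+s\equiv2v$ forces it to equal two. Since $s$ has excess one, \eqref{eq:cost} shows that it contains a variable $x\in B_1$ of multiplicity at most two. Thus $x\in U$.

Let $u\in U\setminus\{x\}$. Then $A(s+x+u)=A(t+v+x+u)\leq3$, so $s+x+u$ is not normal. Neither is $s+u$, which has the same support, nor $s+w$. Lemma \ref{lemma:subset} gives $A(2v+u)=A(s+w+u)\leq2$, so $u\notin Q$. Hence $Q\subset\{x\}$, and \eqref{eq:rest} yields $\deg M_1\leq5+3+2+1=11$.
\end{proof}

\section{Bound on the Number of Functions}\label{sec:four}
\begin{thm}\label{thm:four}
If $c=1$, then $n\leq4$.
\end{thm}

Throughout this section we assume that $n\geq5$, and work towards a contradiction. For a reduced block $B_j$ we write
\[
t_j=x_j+x_j',\qquad \xi_j=x_j-x_j'.
\]
Note that $\xi_j$ is balanced, has cost zero, and is not equivalent to $0$.

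\begin{lemma}\label{lemma:drop}
The blocks $B_2,\dots,B_n$ are reduced. If $a\in\NN^I$ is balanced with $k$ singular blocks, then $A(a)\leq\kappa(a)-k+2$.
\end{lemma}
\begin{proof}
We know that $p_3=1$ and $p_2\leq2$. If $p_2=2$, put $b=W_1+W_2+t_3+\cdots+t_n$. The vectors $b\pm\xi_4$ and $b+\xi_5\pm\xi_4$ have cost two and are not normal. Lemma \ref{lemma:mid}(2) gives $b\equiv0\equiv b+\xi_5$, which is impossible.

For the inequality, apply Lemma \ref{lemma:vertex} to a vertex containing $\supp a\nf$. If it is elliptic, at least $k-2$ blocks contribute positively to $e(a)$. Otherwise, use that at least $k-1$ of the singular blocks are reduced.
\end{proof}

\begin{lemma}\label{lemma:equality}
Let $\sigma$ be an elliptic vertex. Let $f\in\NN^I$ be supported on $\sigma\setminus B_0$, balanced of height two, and singular in two blocks. Let $J$ be a set of other blocks, all reduced, such that $x_j\in\sigma$ and $e(x_j')=1$ for $j\in J$. Let $d_j\equiv\xi_j$ be supported on $\sigma$. Then
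\[
\kappa(d_j)=1\qquad\text{and}\qquad f-\sum_{j\in J}d_j\geq0.
\]
Moreover, no $\xi_j$ with $j\in J$ is equivalent to a variable.
\end{lemma}
\begin{proof}
The invariance of $\kappa-e$ gives $\kappa(d_j)=1$. For $j\in J$ we have $\sigma\cap B_j=\{x_j\}$, so $f\geq2x_j$. The vector $b=f-\sum_J\xi_j$ is thus non-negative, has $|J|+2$ singular blocks, and satisfies $e(b)=|J|$. By Lemma \ref{lemma:drop},
\[
e(b\nf)=e(b)-\kappa(b)+A(b)\leq0.
\]
So $b\nf$ is supported on $\sigma$, and equals $f-\sum_Jd_j$.

If $\xi_j$ is equivalent to a variable $h$, then $h$ is free and $e(h)=\kappa(h)-\kappa(d_j)=0$. So $d_j=h$, contradicting $f-d_j\geq0$.
\end{proof}

\begin{lemma}\label{lemma:allred}
The block $B_1$ is reduced as well.
\end{lemma}
\begin{proof}
Otherwise, let $w\in B_1$ have the least multiplicity $l\geq2$. Put $t=t_2+\cdots+t_n$ and $a=w+t$, so that $\kappa(a)=3$. Since $t$ is not normal, Lemma \ref{lemma:descent} shows that $l\leq3$.

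Suppose $l=3$. The nine vectors $a+\alpha\xi_2+\beta\xi_3$ with $\alpha,\beta\in\{-1,0,1\}$ have excess one and are singular in $B_1,B_4,B_5$. So $A$ takes values in $\{1,2\}$ on them. By \eqref{eq:cost}, a normal vector in $P_1$ of cost two and excess one has all entries in $\{0,1\}$. Such a vector is not the midpoint of two others of the same kind. Lemma \ref{lemma:mid}(1), applied in the direction $\xi_3$, therefore gives $A(a\pm\xi_2)=1$. Then $a\equiv0$ by Lemma \ref{lemma:mid}(2), although $a$ is not balanced.

Suppose $l=2$. Lemma \ref{lemma:drop} gives $n=5$, $a\equiv0$, and $A(a\pm\xi_j)\leq1$. So each $\pm\xi_j$ with $j\geq2$ is equivalent to a variable. Let $\sigma$ be any vertex. By Lemma \ref{lemma:vertex} it is elliptic and $e(a)=3$. Hence $e$ vanishes on two of $w,t_2,\dots,t_5$ and equals one on the other three. Let $f$ be the sum of the first two and twice the variable of $\sigma$ in each remaining block. Applying Lemma \ref{lemma:equality} to a reduced block with $e(t_j)=1$ gives a contradiction.
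\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
All blocks are now reduced, so a balanced vector $d$ has cost
\[
\kappa(d)=2m(d)+|d|_{B_0}.
\]
A \emph{transversal} is a sum of one variable from each block. It has cost two. In the setting of Lemma \ref{lemma:equality}, $d_j$ has cost one and is non-positive on $B_0$, so $m(d_j)\geq1$. As $f$ has height two, it follows that
\begin{equation}\label{eq:J}
|J|\leq2.
\end{equation}

\begin{step}
Determine the possible vertices.
\end{step}
\noindent The vector $a=t_1+\cdots+t_n$ has cost four. By Lemma \ref{lemma:vertex}, a vertex containing $\supp a\nf$ is elliptic, and $\sum_je(t_j)=4-A(a)$. At most two of the $e(t_j)$ vanish. If two do, then by \eqref{eq:J} at most two equal one. Therefore $n=5$, $a\equiv0$, and up to order
\[
(e(t_1),\dots,e(t_5))=(2,1,1,0,0)\quad\text{or}\quad(1,1,1,1,0).
\]
Since $a\nf=0$, this describes every vertex. Since $a\equiv0$ for every choice of the pairs $x_j,x_j'$, each block has exactly two elements.

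For a variable $x$ in a block, let $x'$ be the other variable of that block, and put $\xi(x)=x-x'$. Lemma \ref{lemma:drop} applied to $a+\xi(x)$ gives $A(\xi(x))\in\{1,2\}$. Call $x$ \emph{heavy} if $A(\xi(x))=2$. At any vertex,
\begin{equation}\label{eq:heavy}
e(x')-e(x)=A(\xi(x))-e(\xi(x)\nf).
\end{equation}

\begin{step}
Find a heavy variable.
\end{step}
\noindent Suppose there is none, and take a vertex $\sigma$. By \eqref{eq:heavy}, it has the pattern $(1,1,1,1,0)$. Label the variables so that $x_1,\dots,x_4,x_5,x_5'\in\sigma$. Again by \eqref{eq:heavy}, $\xi_1,\dots,\xi_4$ are equivalent to free variables $h_1,\dots,h_4\in\sigma$. Then
\[
h_1+h_2+h_3+h_4\equiv2x_1+2x_2+2x_3+2x_4+t_5
\]
is an equivalence between distinct normal vectors, which is impossible.

\begin{step}\label{step:structure}
Describe the vertices attached to a heavy variable.
\end{step}
\noindent Let $x_1$ be heavy, and let $\sigma$ be any vertex containing $\supp\xi_1\nf$. By \eqref{eq:heavy}, $e(x_1')=2$. Label the other variables so that $e(x_2')=e(x_3')=1$ and
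\[
f=2x_1+2x_2+2x_3+t_4+t_5
\]
is supported on $\sigma$. By Lemma \ref{lemma:equality}, the vectors $f-d_2$, $f-d_3$, and $f-d_2-d_3$ are non-negative. Hence $d_2$ and $d_3$ have height one, and
\[
d_2=\gamma_2-h,\qquad d_3=\gamma_3-h'
\]
for free variables $h,h'\in\sigma$ and transversals $\gamma_2,\gamma_3$ with $\gamma_2+\gamma_3=f$. We may assume $\gamma_2=x_1+\cdots+x_5$. Then
\begin{equation}\label{eq:hh}
h\equiv x_1+x_2'+x_3+x_4+x_5,\qquad h'\equiv x_1+x_2+x_3'+x_4'+x_5'.
\end{equation}
Adding these gives $\xi_1\nf=h+h'$. By the last claim of Lemma \ref{lemma:equality}, $x_2$ and $x_3$ are heavy.

\begin{step}\label{step:claim}
Show that if a transversal $\gamma$ contains a heavy variable $x$ and is equivalent to a variable $k$, then $k$ occurs in $\xi(x)\nf$.
\end{step}
\noindent Say $x=x_1$, with $\xi_1\nf=h+h'$. Let $\gamma^*$ be the transversal $a+\xi_1-\gamma$. For $N\gg0$, the vector $b=(N(h+h')-\gamma^*)\nf$ contains $h$ and $h'$ by Lemma \ref{lemma:limit}. Choose a vertex $\sigma\supset\supp b$. It does not contain $\supp\gamma^*$, since otherwise $b+\gamma^*=N(h+h')$.

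From $k+\gamma^*\equiv h+h'$ we get $e(k)+e(\gamma^*)=1$, so $k\in\sigma$. From $\gamma\equiv k$ we then get $e(\gamma)=1$. With the labels of Step \ref{step:structure} for this $\sigma$, the transversal $\gamma$ contains exactly one of $x_2'$ and $x_3'$. In the first case, both sides of $k+\gamma_2\equiv(\gamma+\xi_2)+h$ are normal, so $k=h$. In the second case, $k=h'$ in the same way.

\begin{step}
Conclude.
\end{step}
\noindent Fix a vertex and labels as in Step \ref{step:structure}. Since $x_2$ is heavy, $\xi_2\nf$ is a sum of two free variables. By \eqref{eq:hh} and Step \ref{step:claim}, one of them is $h'$. The other one is
\[
k\equiv a+\xi_2-h'\equiv x_1'+x_2+x_3+x_4+x_5.
\]
Then $e(k)=1$, so $k\neq h$. Both $h$ and $k$ are equivalent to transversals containing the heavy variable $x_3$, so $\xi_3\nf=h+k$ by Step \ref{step:claim}. But adding the two transversals gives $h+k\equiv\xi_3+\xi_4+\xi_5$. Hence $x_4+x_5\equiv x_4'+x_5'$. Both sides are supported on $\sigma$, which is the desired contradiction.
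\end{proof}

\section{Sharpness of the Bounds}\label{sec:sharp}
The triples $(1,1,1)$, $(2,1,1)$, $(2,2,1)$, and $(2,2,2)$ already occur in Picard rank two, as Nos.\ 2, 1, 3, and 4.C of \cite[Theorem 1.2]{FHN}. No.\ 13 of the same list is a fourfold in $\PP^3\times\PP^3$ with $n=4$. Taking its products with projective spaces shows that Theorem \ref{thm:four} is sharp in every dimension at least four.

For the remaining cases, let $Z$ be a smooth projective toric variety. Let $g=M_1+M_2+M_3$ be a homogeneous trinomial of class $\mu$ in its Cox ring, as in Definition \ref{def:arr}, such that $M_2$ and $M_3$ each contain a simple variable. The quotient by $g$ is factorial, and the variables remain pairwise non-associated primes \cite{HH}. It is therefore the Cox ring of $X=V(g)\subset Z$ \cite[\S2]{HHW}. The variety $X$ is smooth if no point of $Z$ has all three monomials vanishing to order at least two. It is then Fano if $-K_Z-\mu$ is ample.

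\begin{ex}\label{ex:sharp}
Let $\PP^5$ have coordinates $x_0,\dots,x_5$ of class $F$. We start from three bundles over it, on which $F$, $G$, and $G'$ generate the nef cone.
\begin{enumerate}
\item[(a)] The product with $\PP^4$, with fiber coordinates $u,y,y',z,z'$ of class $G$. Here $g=u^2+yy'+zz'$ and $-K_Z-\mu=6F+3G$.
\item[(b)] The $\PP^4$-bundle with $u,y',z'$ of class $G-F$ and $y,z$ of class $G$. Here $g=x_0u^2+yy'+zz'$ and $-K_Z-\mu=4F+3G$.
\item[(c)] The $\PP^2\times\PP^2$-bundle with $u$ of class $G-F$, with $y,z$ of class $G$, and with $u',y',z'$ of class $G'$. Here $g=x_0uu'+yy'+zz'$ and $-K_Z-\mu=5F+2G+2G'$.
\end{enumerate}
We blow up one or two toric strata in succession, and pull back $g$. The exceptional variables are $v$ and $w$, and $E$ and $E'$ denote the total transforms of the exceptional divisors.
\[
\begin{array}{c|l|l|l}
&\text{ideals of centers}&\text{equation}&-K_Z-\mu\\ \hline
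\text{(b)}&(u,x_0,x_1)&x_0u^2v^3+yy'+zz'&2F+G+2(G+F-E)\\
\text{(a)}&(u,x_0,x_1),\ (u,v)&u^2v^2w^4+yy'+zz'&3F+G+(G+F-E)+(G+2F-E-E')\\
\text{(b)}&(u,x_0,x_1),\ (u,v)&x_0u^2v^3w^5+yy'+zz'&F+G+(G+F-E)+(G+2F-E-E')\\
\text{(b)}&(u,x_0),\ (y,y')&x_0u^2v^3+yy'w^2+zz'&2F+G+(G+F-E)+(G+F-E')\\
\text{(c)}&(u,x_1),\ (u',x_2)&x_0uu'vw+yy'+zz'&3F+G+G'+(G+F-E)+(G'+F-E')
\end{array}
\]

Each class in parentheses is nef. Indeed, each center defined on the bundle has an ideal which becomes globally generated after twisting by $G+F$, or by $G'+F$ in the case of $(u',x_2)$. In the second and third rows, the ideal $(u)+(x_0,x_1)^2$ becomes globally generated after twisting by $G+2F$, and it pulls back to the ideal of $E+E'$.

A curve of degree zero on the nef generators of the bundle is contracted by one of the blow-ups, and the corresponding class in parentheses is positive on it. So $-K_Z-\mu$ is positive on every curve, and it is ample because $Z$ is toric.

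Now consider a point where the last two monomials both vanish to order at least two. Its image in the bundle satisfies $y=y'=z=z'=0$. There $u\neq0$, and in (c) also $u'\neq0$. So the only variable of the first monomial that can vanish at the point is the simple variable $x_0$. Hence all five varieties are smooth and Fano.

The first four realize the triples $(3,1,1)$, $(4,1,1)$, $(5,1,1)$, and $(3,2,1)$. The third and fifth attain the degree bounds $11$ and $5$ of Theorem \ref{thm:degree}.
\end{ex}

Finally, we show that bounding the complexity of the torus action is not enough for finiteness.

\begin{prop}\label{prop:two}
For every $l\geq1$ there is a smooth Fano variety with a torus action of complexity two whose Cox ring is a hypersurface, and whose relation involves at least $l$ generators in every minimal homogeneous presentation.
\end{prop}
\begin{proof}
Let $\PP^{3l}$ have coordinates $s_0,\dots,s_{3l}$ of class $F$. Let $Z$ be the toric $\PP^2\times\PP^2$-bundle over it with fiber coordinates $y_1,y_2,y_3$ of classes $G,G,G-lF$ and $x_1,x_2,x_3$ of classes $G'-2lF,G'-2lF,G'$. Define $X\subset Z$ by
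\[
g=x_1(y_1^2+s_1\cdots s_l\,y_2y_3)+x_2y_2^2+x_3y_3^2.
\]
The coefficients of the $x_i$ have no common zero with $y\neq0$. So $X$ is a $\PP^1$-bundle over a $\PP^2$-bundle over $\PP^{3l}$. In particular it is smooth, and $\Cl(X)=\Cl(Z)$. The class $-K_X=F+G+2G'$ is ample. The three ratios of the four monomials of $g$ cut out a subtorus acting on $X$ with complexity two. The affine hypersurface $g=0$ is smooth away from the irrelevant locus, which has codimension at least two in it. It is therefore normal, and its coordinate ring is the Cox ring of $X$.

A fiber of $X\to\PP^{3l}$ has Picard rank two. One of its contractions is a $\PP^1$-bundle, and the other is a conic bundle over the $x$-plane. The discriminant of the latter is a triangle if $s_1\cdots s_l=0$, and the union of a line and a smooth conic otherwise.

In any minimal homogeneous presentation, the generators of class $F$ are a basis of the linear forms on $\PP^{3l}$. If the relation involves only $k$ of them, then the isomorphism class of the fiber depends only on these $k$ forms. So does the vanishing of $s_1\cdots s_l$, and this forces $k\geq l$.
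\end{proof}

Our bounds confine the types in complexity one to an explicit finite set, but they do not say which of its members occur. We leave this open.

\begin{question}
Which types satisfying the bounds of Main Theorems \ref{main:exponents} and \ref{main:four} are realized by smooth Fano varieties? In particular, can a monomial involve more than five variables?
\end{question}

\end{document}
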